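# Population annealing Monte Carlo with memory and communication independent of the population size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Population annealing Monte Carlo equilibrates hard spin-glass instances by using many replicas, all of which must be stored and redistributed among processors. We show that neither is necessary. Take any Hamiltonian, any schedule of $n$ temperatures, and any dynamic population of mean size $R\gtrsim n^2$. We construct a run in which, with high probability, no replica is heavier than the standard algorithm would make it. The run stores $n$ spin configurations and $O(n^3\log n)$ numbers, however large $R$ is, and takes $O(\log^2 n)$ times the standard work. No assumption is made about mixing or temperature chaos. In parallel it has linear speed-up, its total communication does not depend on $R$, and no configuration is ever transmitted. At fixed memory it can be exponentially faster than the standard algorithm with any schedule and any number of independent runs.

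## I. Introduction

Frustrated systems such as spin glasses are studied largely by simulation, and their rough energy landscapes defeat simple Monte Carlo methods. Two established remedies are parallel tempering and population annealing Monte Carlo (PAMC) [1–3]. PAMC cools a population of $R$ replicas and resamples it at each temperature. A run is reliable only if $R$ exceeds an equilibration population size $\rho_{\rm f}$, which varies by orders of magnitude between instances.

Barzegar, Pattison, Wang, and Katzgraber [4] optimized PAMC numerically with respect to the spin selection, the schedule, a temperature-dependent population size, cluster updates, and a load-balanced parallel implementation. They noted that the dynamic population raises the peak memory, and that memory becomes a concern for the hardest instances. Other work has refined the schedules [5,6], the error analysis [7], and the resampling [8]. In all of it, the entire population is held in memory.

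There are three known ways around this limit.

1. **Independent runs** can be combined with free-energy weights [2,9]. This is expected to match one large run when each small run has $R\gtrsim\rho_{\rm f}$ [3], so the memory must still grow with the hardness.
2. **Depth-first or asynchronous traversal** of the family tree is used in the pruned-enriched Rosenbluth method [10], the particle cascade [11], and recent diffusion Monte Carlo [12]. Resampling needs a normalization that is a sum over the whole population, and these methods must estimate it as they go. A poor estimate makes the population explode or collapse. The cascade, for example, can explode, and it stops cloning when its queue is full [11]. We know of no bound for these methods that controls both work and weights on arbitrary instances.
3. **Regeneration from random seeds** was introduced by Jun *et al.* [13,14], whose schemes still store the distinct survivors or communicate the particle weights. Regenerating everything once per temperature, as in iterative deepening [15], needs little memory but multiplies the work by the number $n$ of temperatures.

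The obstacle is that a family too rare to appear in a small pilot run may take over at low temperature, and this may happen again within that family. We handle arbitrary takeovers at polylogarithmic cost (Table I). Our approach has three parts: an implementation based on replay, an error bound at finite population size, and a parallel version.

We borrow replay from Refs. [13,14], and the dyadic grouping of our data follows the logarithmic method of Bentley and Saxe [16]. The closest search problem is selection from a heap in small space [17], where one threshold is unknown. Here there are $n$ unknown thresholds, each depending on the earlier ones. All our results are analytical.

| Method | Stored configurations | Other stored numbers | Work |
|---|---|---|---|
| Standard PAMC [4] | peak population | $O(n)$ | $W$ |
| Regeneration at every temperature | $n$ | $O(n)$ | $O(nW)$ |
| This work | $n$ | $O(n^3\log n)$ | $O(W\log^2n)$ |

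*Table I. Methods that keep replica weights at or below the standard value on every instance. The last row gives expected costs, and its weight guarantee holds with any fixed probability below one.*

Section II fixes notation. The implementation is presented in Sec. III, its statistical efficiency in Sec. IV, and the parallel version in Sec. V, after which we conclude.

## II. Preliminaries

### A. Case study: Spin glasses

The motivating example is the Edwards-Anderson model $H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j$, but $H$ may be any function of $N$ Ising spins. Fix a schedule $0=\beta_1<\dots<\beta_n$ with $n\ge2$. Let $\pi_k$ and $Z_k$ be the Gibbs distribution and partition function at $\beta_k$.

Let $K_k$ be any Markov kernel that preserves $\pi_k$, such as a fixed number of sequential Metropolis sweeps. We call one application of $K_k$ to one replica an *update*, and measure work in updates. The target population sizes are $R_1,\dots,R_n$, their mean is $R$, and the standard work is $W=nR$.

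### B. Outline of weighted population annealing

For $k\ge2$ let $G_k=\exp[-(\beta_k-\beta_{k-1})H]$. To treat initialization as a step, we start from one root of weight 1 at level 0, set $G_1=2^N$, and let $K_1$ draw a uniformly random configuration.

At step $k$, a replica $v$ of level $k-1$, with configuration $x_v$ and weight $w_v$, has *mass* $m_v=w_vG_k(x_v)$. It is assigned a new weight $c_v>0$ and receives

$$\xi_v=\lfloor m_v/c_v+U_v\rfloor \tag{1}$$

children, where $U_v$ is uniform on $[0,1)$. Each child has weight $c_v$ and a configuration drawn independently from $K_k(x_v,\cdot)$. The choice of $c_v$ may use the past and independent coins, but not the $U_v$ or the updates of step $k$.

Define

$$\hat Z_k=\sum_{v\ \text{at level}\ k-1}m_v,\qquad A_k(f)=\sum_{v\ \text{at level}\ k}w_vf(x_v),$$

and write $Q_kf=G_k\cdot K_kf$. Since $\xi_v$ has mean $m_v/c_v$, the conditional mean of $A_k(f)$ is $A_{k-1}(Q_kf)$. Also $Z_{k-1}\pi_{k-1}(Q_kf)=Z_k\pi_k(f)$. By induction,

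$$\mathbb E\hat Z_k=Z_k,\qquad \mathbb EA_k(f)=Z_k\pi_k(f). \tag{2}$$

Thermal averages are estimated by $A_k(f)/\hat Z_k$.

Standard PAMC with nearest-integer resampling is the choice $c_v=\hat Z_k/R_k$. We call a run *resolved* if

$$c_v\le \hat Z_k/R_k\quad\text{for every replica at every step }k. \tag{3}$$

Thus a resolved run samples every part of its population at least as finely as the standard rule would.

### C. Outline of replay

The root has the empty address, and the $i$th child of a node has its parent's address followed by $i$. Lexicographic order on addresses is depth-first order, so a node and its descendants form an interval.

All random numbers used by a node are attached to its address, as with a counter-based generator [18]. We make the usual idealization that they are independent. The configuration at an address can then be recomputed at any time. We count an integer or a real number as one unit of storage.

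A list of weights $(c_1,\dots,c_j)$ defines a tree down to level $j$, obtained by using $c_i$ for every replica at step $i$. A *packet* consists of such a list and a half-open interval $I$ of addresses whose left endpoint is a node. The *tree of the packet* consists of the nodes in $I$ together with the ancestors of that endpoint. Its number of nodes is the *size* of the packet.

A packet is described by $O(n)$ numbers. It can be *replayed* depth first at one update per node, holding at most $n$ configurations.

## III. Implementation optimizations

Let $P$ be the number of processors, with $P=1$ until Sec. V. Fix $0<\delta<1$ and put

$$g=\lfloor\log_2n\rfloor+1,\qquad B=\max\{P,\ 3n\ln(ng/\delta)\}.$$

We assume $R\ge2nB/g$. For $P=1$ and fixed $\delta$, this bound is of order $n^2$.

**Theorem 1.** *For every $H$, schedule, kernels $K_k$, and targets $R_k$ with $R\ge 2nB/g$, the run defined below satisfies Eq. (2) and is resolved with probability at least $1-\delta$. It can be carried out with $n$ stored configurations, an expected $O(n^2B)$ stored numbers, and an expected $O(g^2W)$ updates. The implied constants are universal.*

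We first define the run level by level, as if memory were unlimited. We then compute the same run in a different order.

### A. Packets and cohorts

Replace each $R_k$ by $\max(R_k,R)$. This only strengthens Eq. (3), and the new targets sum to at most $2W$. Let $\Lambda$ be the largest even integer not exceeding $gR/B$, and let $p=g/n$. Then

$$\Lambda\ge2n,\qquad \Lambda\ge\frac{gR}{2B},\qquad \frac{pR_k}{\Lambda}\ge3\ln\frac{ng}{\delta}\ge3. \tag{4}$$

Let $\lambda(k)$ be the largest power of two dividing $k$. For $1\le k<n$, *cohort* $k$ is a set of packets that is advanced through the *window* of steps

$$k<j\le\min\{k+\lambda(k),\,n\}.$$

Packets created at step $k$ join cohort $k$. Packets that complete its window join cohort $k+\lambda(k)$, unless the anneal has ended.

A cohort chooses its weights from its own mass. That mass is a lower bound on $\hat Z_j$, so the choice is safe whatever the other cohorts contain. A packet that grows too much is *released* from its cohort and cut into pieces.

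At step $j$, let $s_\alpha$ be the size of packet $\alpha$, and let $m_\alpha$ be the total mass of its level-$(j-1)$ replicas. Packets of zero mass take no further part. Each cohort whose window contains $j$ applies rules 1–3 to its remaining packets. Rule 4 is then applied once.

1. A packet with $s_\alpha>2\Lambda$ is released as *large*. The others are *eligible*.
2. Each eligible packet is marked independently with probability $p$. Define
$$F(c)=\sum_{\rm eligible}\min(m_\alpha/c,\Lambda),\qquad \hat F(c)=\frac1p\sum_{\rm marked}\min(m_\alpha/c,\Lambda),$$
where each term equals $\Lambda$ at $c=0$. The cohort's weight $\hat c$ is the least $c\ge0$ with $\hat F(c)\le2R_j$.
3. An eligible packet with $m_\alpha>\Lambda\hat c$ is released as *heavy*. Every other eligible packet is resampled with weight $\hat c$, which is then necessarily positive.
4. The packets released at step $j$ by all cohorts are resampled with the common weight $R_j^{-1}\sum_{\rm released}m_\alpha$. For each of them, the nodes in its interval are listed in order and cut into blocks of $\Lambda/2$ nodes, the last possibly shorter. The first addresses of the blocks divide the interval into subintervals. These become new packets, which inherit the list of weights.

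Step 1 is rule 4 applied to the root, whose interval contains all addresses. The weights are chosen as Sec. II B allows, so Eq. (2) holds.

**Lemma 1.**

*(a) After step $j$, every replica of level $j$ lies in exactly one current packet.*

*(b) A new packet has size at most $\Lambda$, and every packet enters each step with size at most $5\Lambda$. A released packet that receives $\xi$ children yields at most $11+2\xi/\Lambda$ new packets.*

*(c) Each step lies in at most $g$ windows. Each packet belongs to at most $g$ cohorts, whose windows are disjoint.*

*Proof.* (a) Only the cutting needs checking. An ancestor of a dividing point either lies in the old interval or is an ancestor of its left endpoint. Hence the new trees are parts of the old one. These ancestors have level below $j$, so the level-$j$ nodes are shared out without overlap. All endpoints have level at most $j$, so the future descendants of a level-$j$ node stay in its subinterval.

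(b) A new packet has at most $\Lambda/2$ nodes in its interval and at most $n\le\Lambda/2$ others. A packet resampled by rule 3 has $s_\alpha\le2\Lambda$. By Eq. (1) it gains at most $m_\alpha/\hat c+s_\alpha\le3\Lambda$ nodes. Cutting at most $5\Lambda+\xi$ nodes into blocks of $\Lambda/2$ gives the last claim.

(c) There are at most $g$ values of $\lambda$, and windows with the same value are disjoint. The windows of one packet are consecutive, and $\lambda(k+\lambda(k))\ge2\lambda(k)$. ∎

### B. Choice of the weights

The truncation at $\Lambda$ in rule 2 makes a small sample reliable, however unevenly the masses are distributed.

**Lemma 2.** *Consider one cohort at step $j$, conditional on the past. Then $\mathbb EF(\hat c)\le5R_j$, and $\hat c>\hat Z_j/R_j$ has probability at most $\delta/(ng)$.*

*Proof.* Put $\mu=pR_j/\Lambda$. Both $F$ and $\hat F$ are continuous and nonincreasing, and they vanish at infinity. For fixed $c$, the quantity $p\hat F(c)/\Lambda$ is a sum of independent variables in $[0,1]$ with mean $pF(c)/\Lambda$.

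At $c_1=\hat Z_j/R_j$ we have $F(c_1)\le R_j$. The event $\hat c>c_1$ requires $\hat F(c_1)>2R_j$. By the Chernoff bound and Eq. (4), its probability is at most $e^{-\mu/3}\le\delta/(ng)$.

Next let $t\ge4$. If $F(0)\le tR_j$, then $F(\hat c)>tR_j$ is impossible. Otherwise choose $c_t$ with $F(c_t)=tR_j$. The event $F(\hat c)>tR_j$ implies $\hat c<c_t$, and hence $\hat F(c_t)\le2R_j\le F(c_t)/2$. This has probability at most $e^{-t\mu/8}$. Integrating over $t$ and using $\mu\ge3$ gives

$$\mathbb EF(\hat c)/R_j\le4+(8/\mu)e^{-\mu/2}\le5.\qquad∎$$

Rule 4 always obeys Eq. (3), and there are at most $ng$ pairs of a cohort and a step. The run is therefore resolved with probability at least $1-\delta$.

### C. Work and memory

**Number of packets.** Let $D$ be the total number of replicas produced by rule 3, and let $L_{\rm h}$ and $L_{\rm l}$ count the heavy and large releases. For one cohort and step, the expected number of children in rule 3, plus $\Lambda$ times the number of heavy releases, equals $F(\hat c)$. Lemmas 1(c) and 2 give

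$$\mathbb E(D+\Lambda L_{\rm h})\le5g\sum_jR_j\le10gW.$$

A large packet has gained more than $\Lambda$ nodes since its creation, all by rule 3. Hence $\Lambda L_{\rm l}\le D$. Rule 4 produces at most $R_j$ children on average at step $j$. By Lemma 1(b), the total number $\mathcal N$ of packets ever created satisfies

$$\mathbb E\mathcal N\le1+11\left(1+\frac{10gW}{\Lambda}\right)+\frac{4W}{\Lambda}=O\!\left(\frac{gW}{\Lambda}\right)=O(nB). \tag{5}$$

Storing all of them takes an expected $O(n^2B)$ numbers.

**Probes.** Suppose a cohort's weights are known for the steps before $j$. To *probe* one of its packets at step $j$, replay it down to level $j-1$ with those weights, tallying the nodes and mass at each level. Abort if more than $5\Lambda$ nodes are met, or if a replica would have to be resampled with weight zero.

By Lemma 1(b) and rule 3, an abort proves that the packet was released before step $j$. Without an abort, the tallies show whether rule 1 or rule 3 applied at an earlier step of the window. If neither did, they give the true $s_\alpha$ and $m_\alpha$. A probe costs $O(\Lambda)$ updates. Nodes visited beyond a release are simply discarded.

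**Order of computation.** Rules 1–3 never refer to other cohorts, so a cohort can be advanced through its whole window at once. For $k=1,\dots,n$ we do the following, omitting (ii) and (iii) when $k=n$.

- **(i) Cut.** The packets released at step $k$, and their masses, are known from earlier cohorts. Apply rule 4. Cutting a packet needs one replay to level $k-1$, because the children at level $k$ only have to be counted. Cohort $k$ is now complete.
- **(ii) Calibrate.** Go through the steps $j$ of its window in order. Mark each member with probability $p$, probe the marked ones, discard those that are not eligible at step $j$, and compute $\hat c$.
- **(iii) Scan.** Probe every member at the last step of the window. If it is released within the window, find the step by bisection, using $O(g)$ further probes.

Finally, replay each packet once more to accumulate $A_j(f)$ and $\hat Z_{j+1}=A_j(G_{j+1})$ over the levels $j$ at which it was current.

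This reproduces exactly the run of Sec. III A. By Lemma 1(c), a packet is probed at most $pn=g$ times on average in (ii), and at most $g$ times at the ends of windows. It is bisected and cut at most once. By Eq. (5), the expected work is

$$O(g\Lambda\,\mathbb E\mathcal N)=O(g^2W).$$

This completes the proof of Theorem 1. ∎

## IV. Statistical efficiency

### A. Errors at finite population size

For $j\le k$ define

$$h_{jk}=\frac{Z_j}{Z_k}Q_{j+1}\cdots Q_k1,\qquad \bar h_j=\max_{k\ge j}h_{jk},\qquad V=\sum_{j=1}^n\frac{\pi_j(\bar h_j^2)}{R_j}.$$

The function $h_{jk}$ has mean one under $\pi_j$. It measures how much a configuration at $\beta_j$ contributes to the population at $\beta_k$.

For standard PAMC with multinomial resampling, the asymptotic variance of $\ln\hat Z_k$ is $\sum_{j<k}[\pi_j(h_{jk}^2)-1]/R_j$ [19]. For a uniform population this is $\rho_{\rm f}(\beta_k)/R$. Likewise $V=\rho_*/R$, where $\rho_*$ lies between the maximum and the sum over $k$ of $\rho_{\rm f}(\beta_k)+k$. It is an equilibration population size for all temperatures at once.

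**Theorem 2.** *Let a run be resolved with probability at least $1-\delta$, and let $|f|\le1$ and $0<\epsilon\le1$. With probability at least $1-\delta-55\ln(2n)V/\epsilon^2$, simultaneously for all $k$,*

$$|\hat Z_k/Z_k-1|<\epsilon,\qquad |A_k(f)/Z_k-\pi_k(f)|<\epsilon .$$

The same bound thus covers the standard run and the run of Theorem 1.

*Proof.* Define functions $\phi_j$ with $2n$ components, two for each $k$:

- the first is $Q_{j+1}\cdots Q_kf/Z_k$ for $j\le k$, and zero otherwise;
- the second is $Q_{j+1}\cdots Q_k1/Z_k$ for $j<k$, and zero otherwise.

Then $\|\phi_j\|_\infty\le\bar h_j/Z_j$ pointwise. The increments $\Delta_j=A_j(\phi_j)-A_{j-1}(Q_j\phi_j)$ telescope, and their sum is the vector of the $2n$ errors in the statement. Moreover,

$$\Delta_j=\sum_v(\xi_vc_v-m_v)K_j\phi_j(x_v)+\sum_v\sum_{y\ \text{child of}\ v}c_v\,[\phi_j(x_y)-K_j\phi_j(x_v)].$$

Reveal first the $\xi_v$ and then the children, one at a time. Each term is then a martingale difference. Since ${\rm var}\,\xi_v\le\mathbb E\xi_v=m_v/c_v$, the conditional mean of the sum of their squared sup norms is at most

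$$(1+4)\sum_vc_vm_v\,K_j(\bar h_j^2)(x_v)/Z_j^2. \tag{6}$$

Let $\tau$ be the first step $j$ at which some $c_v$ exceeds $2Z_j/R_j$. Whether $\tau>j$ is known before the resampling of step $j$. Put $Y=\sum_{j<\tau}\Delta_j$. By Eq. (2), the expectation of Eq. (6), restricted to $\tau>j$, is at most $10\pi_j(\bar h_j^2)/R_j$.

We now use Nemirovski's inequality [20, Lemma 2.1]. For $q\ge2$ and vectors $x,y$,

$$\|x+y\|_q^2\le\|x\|_q^2+\ell_x(y)+(q-1)\|y\|_q^2,$$

where $\ell_x$ is linear. Apply it to each martingale difference with $q=2\ln(2n)$, for which $\|y\|_q^2\le e\|y\|_\infty^2$. The linear terms have mean zero, so

$$\mathbb E\|Y\|_\infty^2\le10e(q-1)V\le55\ln(2n)V.$$

Suppose that the run is resolved and $\|Y\|_\infty<\epsilon$. If $\tau\le n$, then Eq. (3) gives $\hat Z_\tau/Z_\tau-1>1$. This quantity is a component of $Y$, which is a contradiction. Hence $Y$ is the full error vector, and Markov's inequality finishes the proof. ∎

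At fixed work, $V$ is smallest for $R_j\propto\pi_j(\bar h_j^2)^{1/2}$, a square-root allocation of the kind used in Ref. [21]. By Theorem 1, the peak of such a dynamic population costs no memory.

### B. Removing the overhead

For well-equilibrated runs the factor $g^2$ can be avoided. Let $u=g^3V$ be small. For a uniform population, this means $R\gg\rho_*\log^3n$.

Run Theorem 1 with targets $u^{1/2}R_k/g^2$, raised to $2nB/g$ if necessary. This costs $O(u^{1/2}W+gn^2B)$ updates. By Theorem 2, all $\hat Z_k$ have relative error below $\eta=u^{1/8}$ with probability $1-\delta-O(u^{1/4})$.

Now fix $c_k=\hat Z_k/R_k$ and make one classical depth-first pass [10] with fresh random numbers. On the event above, Eq. (2) bounds its expected work by

$$\sum_kZ_k/c_k\le W/(1-\eta).$$

All replicas of a level have equal weight. The pass is therefore exactly a standard PAMC run with targets $\hat Z_k'/c_k$, where $\hat Z_k'$ are its own estimates. The proof of Theorem 2 applies with $\tau=\infty$, and shows that these targets equal $R_k[1+O(\eta)]$ with probability $1-O(u^{3/4})$.

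Thus any protocol of this form, including the schedules and dynamic populations of Ref. [4], can be run in the memory of Theorem 1 at work $[1+o(1)]W+O(gn^2B)$ as $u\to0$.

### C. Speed-up at fixed memory

Saving memory can also save time, because independent runs cannot in general replace a large population. Take $b$ blocks of $m$ spin pairs, so that $N=2mb$. With $\Gamma=2^{4N}$, let

$$H=-\sum_{a=1}^b\sum_{i=1}^m\Gamma^{-2a}\left(\Gamma\,\sigma_{ai}\tau_{ai}+\sigma_{ai}\right). \tag{7}$$

The ground state has all spins up.

**Theorem 3.**

*(a) Apply standard PAMC to Eq. (7), with any predetermined schedules and target populations and any number of independent runs. Use at least one Metropolis or heat-bath sweep per temperature, in a fixed spin order. Stop any run whose population exceeds $2^{m/2}$. If the total nominal work is $T$ sweeps, the probability that any population contains the ground state is at most $2T\,2^{-N/4}$.*

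*(b) For large $N$, the run of Theorem 1 finds the ground state with probability at least $2/3$. It uses an expected $16^mN^{3+o(1)}$ sweeps, at most $N$ stored configurations, and an expected $N^{3+o(1)}$ stored numbers.*

The proof is in Appendix A. For any fixed $\kappa$, take $m=\lceil3\kappa\log_2b\rceil$ and $b$ large. Standard PAMC with room for $N^\kappa$ replicas then needs exponential time, whereas replay needs polynomial time. The instance is artificial and is easy for other methods. Its purpose is to isolate the effect of repeated takeovers.

## V. Parallel implementation

In Ref. [4], processors exchange replicas to balance their loads. Here a coordinator keeps the packets and hands out probes and replays, each of which a processor can carry out from the packet description alone.

**Theorem 4.** *On $P$ processors, each holding $n$ configurations, the run of Theorem 1 takes expected time $O(g^2W/P)$, measured in updates. The expected total communication is $O(gn^2B)$ numbers, independent of $R$ and $N$. No configuration is transmitted.*

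*Proof.* The computation of Sec. III C splits into rounds of independent tasks:

- $n$ rounds of cutting and one round of measurement, with tasks of length $O(\Lambda)$;
- at most $ng$ rounds of calibration, with tasks of length $O(\Lambda)$;
- fewer than $n$ rounds of scanning, with tasks of length $O(g\Lambda)$.

Give each task to the next idle processor. A round then lasts at most its total work divided by $P$, plus its longest task. Summing over the rounds gives $O(g^2W/P+ng\Lambda)$. Since $\Lambda\le gR/P$, the second term is no larger in order than the first.

Each probe, replay, or new packet requires a message of $O(n)$ numbers. There are an expected $O(g\,\mathbb E\mathcal N)=O(gnB)$ of them. ∎

The coordinator's own arithmetic depends on $n$, $P$, and $\delta$, but not on $R$.

The spin overlap, whose measurement limited the scaling in Ref. [4], also needs no transfer of configurations. In each of two independent runs, choose a packet in proportion to its weight at the desired level, and then one of its replicas uniformly, using one replay. Send the two addresses to one processor, which rebuilds both configurations with at most $2n$ updates.

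## VI. Conclusions and future challenges

The population size in PAMC need only cost time. For every instance, the storage and the communication can be made independent of it at a slowdown of $O(\log^2n)$. For sequential runs that are well equilibrated, the slowdown disappears. This removes the memory cost of dynamic populations identified in Ref. [4], and at fixed memory it can give an exponential speed-up.

The results have limits. They do not lower $\rho_{\rm f}$, so a machine that can hold the whole population gains nothing in the number of sweeps. The constants are not optimized and we report no simulations. At $n\approx300$ and $R\approx10^6$, as in Ref. [4], our bounds promise no saving. They concern populations too large to store. Moves that couple different replicas, such as isoenergetic cluster moves, are not covered.

It remains open whether the slowdown can be reduced to $O(\log n)$ or to a constant, and whether the $O(n^3\log n)$ bookkeeping can be made nearly linear in $n$.

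## Appendix A: Proof of Theorem 3

Write $J_a=\Gamma^{1-2a}$ and $\gamma_a=\Gamma^{-2a}$ for the coupling and field of block $a$.

**(a)** In a given run, let $j_a$ be the first step with $\beta_jJ_a\ge2N$, or infinity if there is none. The $j_a$ are nondecreasing in $a$. Define a modified run as follows. Before step $j_a$, the field of block $a$ is omitted from both the sweeps and the reweighting. From step $j_a$ on, an update of a spin in block $a$ sets it equal to its partner.

Couple the two runs. While they agree, the following bounds hold.

- Before step $j_a$ we have $\beta\gamma_a<2N/\Gamma$, so a flip probability changes by at most $4N/\Gamma$.
- From step $j_a$ on, a true update differs from the modified one with probability at most $e^{-2\beta(J_a-\gamma_a)}\le1/\Gamma$.
- Each log reweighting factor changes by at most $N^2/\Gamma$. With shared $U_v$, the resampling at step $j$ therefore differs with probability at most $3N^2R_j/\Gamma$.

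Over all runs, the coupling fails with probability at most $7N^2T/\Gamma\le T2^{-N/4}$.

Call the spin of a pair that is updated second its *anchor*. In the modified run, the anchors of block $a$ never change from step $j_a$ on. Fix a level $j$ and put $l_a=\min(j,j_a-1)$. Let $E_a$ be the event that some replica at level $l_a$ has all its anchors in block $a$ up. The ground state can occur at level $j$ only if $E_1,\dots,E_b$ all hold.

Up to level $l_a$, the law of the modified run is invariant under reversing any set of pairs of block $a$ in all replicas. These $2^m$ transformations leave $E_1,\dots,E_{a-1}$ unchanged. For any history, at most $2^{m/2}$ of them produce $E_a$, namely at most one per replica. Hence

$$\Pr(E_1\cap\dots\cap E_a)\le2^{-m/2}\Pr(E_1\cap\dots\cap E_{a-1}).$$

The ground state thus occurs at level $j$ with probability at most $2^{-mb/2}=2^{-N/4}$. There are at most $T$ levels in all the runs together. Adding the coupling error proves (a).

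**(b)** Take $n=b+1$ and $\beta_{a+1}=\Gamma^{2a+1/2}$, with one heat-bath sweep per step. At step $j$, blocks $a<j$ have $\beta_j\gamma_a\ge\Gamma^{1/2}$, and blocks $a\ge j$ have $\beta_jJ_a\le\Gamma^{-1/2}$.

The function $h_{jk}$ is a product of factors of mean one, one for each pair. Shift the energy of each pair so that its minimum is zero. Its reweighting factors are then at most one, and its partition functions are at least one. Its factor in $h_{jk}$ is therefore at most its partition function at $\beta_j$. This is at most $1+3e^{-2\sqrt\Gamma}$ for $a<j$, and at most $4$ for $a=j$.

For $a>j$ and $k>j$, the pair's reweighting factor at step $j+1$ is $1+O(\Gamma^{-1/2})$. Every entry of its sweep kernel at that step is $[1+O(\Gamma^{-1/2})]/4$. Its factor in $h_{jk}$ is thus constant up to a relative error $O(\Gamma^{-1/2})$, and so equals $1+O(\Gamma^{-1/2})$.

It follows that $\bar h_j=O(4^m)$ and $\rho_*=O(n16^m)$. The ground state has probability $1-o(1)$ under $\pi_n$. Apply Theorem 2 to its indicator, with $\epsilon=1/2$, $\delta=1/10$, and a uniform population $R=O(n16^m\log n+n^2)$. The final population contains the ground state with probability at least $2/3$, and Theorem 1 gives the stated costs. ∎

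## References

1. K. Hukushima and Y. Iba, AIP Conf. Proc. **690**, 200 (2003).
2. J. Machta, Phys. Rev. E **82**, 026704 (2010).
3. W. Wang, J. Machta, and H. G. Katzgraber, Phys. Rev. E **92**, 063307 (2015).
4. A. Barzegar, C. Pattison, W. Wang, and H. G. Katzgraber, Phys. Rev. E **98**, 053308 (2018); arXiv:1710.09025.
5. C. Amey and J. Machta, Phys. Rev. E **97**, 033301 (2018).
6. A. Barzegar, F. Hamze, C. Amey, and J. Machta, *Optimal schedules for annealing algorithms*, Phys. Rev. E (2024).
7. M. Weigel, L. Barash, L. Shchur, and W. Janke, *Understanding population annealing Monte Carlo simulations*, arXiv:2102.06611.
8. D. Gessert, W. Janke, and M. Weigel, *Resampling schemes in population annealing*, arXiv:2305.19994.
9. P. L. Ebert, D. Gessert, and M. Weigel, *Weighted averages in population annealing*, arXiv:2207.05535.
10. P. Grassberger, Phys. Rev. E **56**, 3682 (1997).
11. B. Paige, F. Wood, A. Doucet, and Y. W. Teh, *Asynchronous anytime sequential Monte Carlo*, NIPS (2014); arXiv:1407.2864.
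12. B. J. Braams, *A diffusion Monte Carlo algorithm employing depth first traversal and a stack instead of a swarm*, arXiv:2606.08946.
13. S.-H. Jun, L. Wang, and A. Bouchard-Côté, *Entangled Monte Carlo*, NIPS (2012).
14. S.-H. Jun and A. Bouchard-Côté, *Memory (and time) efficient sequential Monte Carlo*, ICML (2014).
15. R. E. Korf, Artif. Intell. **27**, 97 (1985).
16. J. L. Bentley and J. B. Saxe, J. Algorithms **1**, 301 (1980).
17. R. M. Karp, M. E. Saks, and A. Wigderson, FOCS (1986); S. Borst, D. Dadush, S. Huiberts, and D. Kashaev, *A nearly optimal randomized algorithm for explorable heap selection*, Math. Program. (2025).
18. J. K. Salmon, M. A. Moraes, R. O. Dror, and D. E. Shaw, *Parallel random numbers: as easy as 1, 2, 3*, SC11 (2011).
19. P. Del Moral, *Feynman-Kac Formulae* (Springer, 2004), Chap. 9.
20. L. Dümbgen, S. A. van de Geer, M. C. Veraar, and J. A. Wellner, *Nemirovski's inequalities revisited*, arXiv:0807.2245.
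21. A. Lee and N. Whiteley, Biometrika **105**, 609 (2018).
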